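# LAPLACE INVARIANTS OF EXPONENTIAL SYSTEMS WITH AN ARBITRARY MATRIX AND OF NON-ABELIAN TODA SYSTEMS

Claude

*Autonomous unpublished manuscript*

> We find all complex matrices $(a_{ij})$ for which $u^i_{xy}=\sum_j a_{ij}\exp(u^j)$ is a Liouville type system, and we give one closed formula for the generalized Laplace invariants of all these systems. We also prove that the non-Abelian Toda system of any $sl_2$-triple compatible with a grading of a semisimple Lie algebra is of Liouville type.

## Introduction

A scalar hyperbolic equation, such as the Liouville equation $u_{xy}=e^u$, is Darboux integrable exactly when both chains of Laplace invariants of its linearization terminate [1, 15]. A corresponding notion for $n$-component systems
$$u_{xy}=\Phi(x,y,u,u_x,u_y)\tag{1}$$
was introduced in [19] and studied in [20]. We recall the version used in [5], written in operator form.

Let $\mathbb K$ be the field of complex meromorphic functions of $x,y,u,u_x,u_y,u_{xx},u_{yy},\dots$, with the total derivatives $D$ and $\bar D$. Ranks, kernels and images are taken over $\mathbb K$. Write the linearization of (1) as
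$$(D\bar D+aD+b\bar D+c)v=0,\tag{2}$$
and put $\nabla=D+b$, $\bar\nabla=\bar D+a$, $X_0=1$ and $X_1=H_1=D(a)+ba-c$. The Laplace invariants $H_k$ and the generalized invariants $X_k$ are defined by
$$(\bar D+a_k)X_k=X_k\bar\nabla,\qquad H_{k+1}=H_k+[\nabla,\bar D+a_k],\qquad X_{k+1}=H_{k+1}X_k.\tag{3}$$
Here the first relation is an equation for the matrix $a_k$. For singular $X_k$ it may have no solution or many. One therefore requires
$$\bar\nabla(\operatorname{Ker}X_k)\subset\operatorname{Ker}X_k,\qquad \nabla(\operatorname{Im}X_k)\subset\operatorname{Im}X_k,\qquad \operatorname{Im}X_k\subset\operatorname{Im}X_{k-1}.\tag{4}$$
The first inclusion is equivalent to the existence of $a_k$. The other two, stated in [5] in terms of cokernels, make the next generalized invariant independent of all choices. Interchanging $x$ and $y$ gives a second sequence $Y_k$.

**Definition 1.** System (1) is of *Liouville type* if (4) and its analogue for $Y_k$ hold for all $k$, and both sequences vanish from some index on.

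An invertible linear change of $v$ conjugates all operators in (3), so it does not affect this property.

The basic examples belong to the class of exponential systems
$$u^i_{xy}=\sum_{j=1}^n a_{ij}\exp(u^j),\qquad i=1,\dots,n.\tag{5}$$
Guryeva and Zhiber proved that (5) is of Liouville type when $A=(a_{ij})$ is a classical [4] or an exceptional [5] Cartan matrix. They treated each type separately, using computer algebra for $F_4$ and $E_6$–$E_8$. Their tables confirm Sokolov's hypothesis that the rank of $X_m$ drops at the exponents and becomes zero at the Coxeter number.

Among nonsingular matrices, the Cartan matrices are characterized by the existence of a complete set of integrals [11, 14]. These integrals are constructed for all types in [12]. Integrals alone do not guarantee that the Laplace invariants exist [20]. Later work [16–18] relates the invariants, when they exist, to solutions and symmetries. For non-Abelian Toda systems, we know of termination results only for particular models [2].

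Our main result, Theorem 3, decides the Liouville property of (5) for **every** complex matrix $A$. Besides the Cartan matrices, the answer contains infinite families of singular matrices. They are built from modules that remain irreducible under a principal $sl_2$-subalgebra. One formula gives the invariants of all these systems, including those of [4, 5]. Theorem 4 extends the Liouville property, and Sokolov's rule for the ranks, to non-Abelian Toda systems. Both results rest on a necessary and sufficient criterion for (4), valid for any system (2) (Theorem 1).

We borrow the notion of a minimal realization from linear control theory [7], and the zero-curvature representation from Leznov and Saveliev [10]. The use of contragredient Lie algebras for (5) goes back to [11, 14]. The positivity argument in Section 4 is suggested by the Hermitian geometry of Toda solutions [13].

## 1. Linear systems

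**Definition 2.** A *realization* of (2) is a $\mathbb K$-vector space $M$ with the following data: additive operators $\partial$ and $\bar\partial$ obeying the Leibniz rule with respect to $D$ and $\bar D$, and linear maps $\beta:\mathbb K^n\to M$ and $\lambda:M\to\mathbb K^n$. They must satisfy
$$\lambda\beta=H_1,\qquad \bar\partial\beta=\beta\bar\nabla,\qquad \lambda\partial=\nabla\lambda,\qquad [\bar\partial,\partial]=\beta\lambda.\tag{6}$$

We introduce the sets
$$Q_k=\sum_{0\le s<k}\partial^s\beta(\mathbb K^n),\qquad N_k=\bigcap_{0\le s<k}\operatorname{Ker}\lambda\bar\partial^{\,s},$$
with $Q_0=0$ and $N_0=M$. By the Leibniz rule they are $\mathbb K$-subspaces, and $\lambda\bar\partial^{\,k}$ is linear on $N_k$. The realization is *minimal* if $\bigcup Q_k=M$ and $\bigcap N_k=0$.

The operator $[\bar\partial^{\,k},\partial]=\sum_{s<k}\bar\partial^{\,k-1-s}\beta\lambda\bar\partial^{\,s}$ vanishes on $N_k$. Hence
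$$\lambda\bar\partial^{\,k}\partial=\nabla\lambda\bar\partial^{\,k}\quad\text{on }N_k.\tag{7}$$
From (6) and (7) we obtain, by induction,
$$\partial Q_k\subset Q_{k+1},\quad \bar\partial Q_k\subset Q_k,\quad \bar\partial N_{k+1}\subset N_k,\quad \partial N_k\subset N_k.\tag{8}$$

Every system (2) has a minimal realization. Take $\mathbb K[D]\otimes_{\mathbb K}\mathbb K^n$, let $\partial$ be multiplication by $D$, and put $\beta v=1\otimes v$. Then (6) defines $\lambda$ and $\bar\partial$ recursively, and it remains to factor out $\bigcap N_k$.

**Theorem 1.** *(a) Suppose that $M=Q_k\oplus N_k$ for $k\le m$, and let $\pi_k$ be the projection onto $N_k$ along $Q_k$. Then (4) holds for $k\le m$, and*
$$X_{k+1}=\lambda\bar\partial^{\,k}\pi_k\partial^k\beta\quad(0\le k\le m),\qquad \operatorname{rank}X_k=\dim Q_k-\dim Q_{k-1}\quad(1\le k\le m).$$

*(b) If the realization is minimal and (4) holds for $k\le m$, then $M=Q_k\oplus N_k$ for $k\le m$.*

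**Proof.** (a) Put $W_k=Q_k\cap N_{k-1}$. Then $Q_k=Q_{k-1}\oplus W_k$ for $k\le m+1$, and $N_{k-1}=W_k\oplus N_k$ for $k\le m$. By (8) we can write
$$\partial=d+R\ \text{ on }W_1,\dots,W_m,\qquad \bar\partial=\bar d+L\ \text{ on }W_2,\dots,W_{m+1},\qquad \bar\partial=\bar d\ \text{ on }W_1.$$
Here $d$ and $\bar d$ preserve the index, while $R:W_k\to W_{k+1}$ and $L:W_k\to W_{k-1}$ are linear. On $W_0=\mathbb K^n$ put $d=\nabla$, $\bar d=\bar\nabla$ and $R=\beta$. On $W_1$ put $L=\lambda$. Comparing components in (6) gives
$$\bar dR=R\bar d\ \text{ on }W_0,\dots,W_m;\qquad dL=Ld,\quad [d,\bar d]=LR-RL\ \text{ on }W_1,\dots,W_m.$$
For $k\le m+1$, the map $R^k=\pi_{k-1}\partial^{k-1}\beta$ sends $W_0$ onto $W_k$. On $W_k$ we have $L^k=\lambda\bar\partial^{\,k-1}$, whose kernel is $W_k\cap N_k$. Thus $L^k$ is injective on $W_k$ for $k\le m$.

We prove by induction on $k\le m+1$ that
$$H_kL^{k-1}=L^kR\ \text{ on }W_{k-1},\qquad X_k=L^kR^k.\tag{9}$$
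For $k=1$ this is $H_1=\lambda\beta$. Assume (9) for some $k\le m$. Since $R^k$ is onto, the equation for $a_k$ in (3) is equivalent to
$$(\bar D+a_k)L^k=L^k\bar d\quad\text{on }W_k.$$
It is solvable because $L^k$ is injective. For any solution we have, on $W_k$,
$$H_{k+1}L^k=H_kL^k+L^k[d,\bar d]=L^kRL+L^k(LR-RL)=L^{k+1}R.$$
This proves (9) for $k+1$.

For $k\le m$, the space $\operatorname{Ker}X_k=\operatorname{Ker}R^k$ is therefore $\bar\nabla$-invariant. The space $\operatorname{Im}X_k=L^kW_k$ is $\nabla$-invariant, lies in $L^{k-1}W_{k-1}$, and has dimension $\dim W_k$.

(b) We use induction. Suppose that the splitting holds for $k\le m$ and that (4) holds for $k=m+1$. By (9), $X_{m+1}=L^{m+1}R^{m+1}$. The space
$$Z=Q_{m+1}\cap N_{m+1}=R^{m+1}(\operatorname{Ker}X_{m+1})$$
is $\bar d$-invariant by (4). Since $\bar\partial Z\subset N_m$, we have $\bar\partial=\bar d$ on $Z$. So $Z$ is $\bar\partial$-invariant and is annihilated by $\lambda$. Hence $Z\subset\bigcap N_k=0$.

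Next, $W_{m+1}+N_{m+1}$ is the preimage of $\operatorname{Im}X_{m+1}$ under $\lambda\bar\partial^{\,m}:N_m\to\mathbb K^n$. It is $\partial$-invariant by (4) and (7). Since $\partial Q_m\subset Q_{m+1}$, the space $Q_{m+1}+N_{m+1}$ is also $\partial$-invariant. It contains $Q_1$, so it equals $M$. ∎

## 2. Toda systems of graded Lie algebras

Let $\mathfrak g=\bigoplus_{k\in\mathbb Z}\mathfrak g_k$ be a complex graded Lie algebra with finite-dimensional components, and let $\mathfrak n=\bigoplus_{k<0}\mathfrak g_k$. Let $G_0$ be a connected complex Lie group with Lie algebra $\mathfrak g_0$, acting on $\mathfrak g$ by $\operatorname{Ad}$. For constants $c_\pm\in\mathfrak g_{\pm1}$, the Toda system [10] for a $G_0$-valued function $\gamma$ is
$$\bar DJ=[c_-,E],\qquad J=\gamma^{-1}D\gamma,\qquad E=\operatorname{Ad}(\gamma^{-1})c_+.\tag{10}$$
In local coordinates it has the form (1). For $v=\gamma^{-1}\delta\gamma$, its linearization is
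$$\bar D\big(Dv+[J,v]\big)=[c_-,[E,v]].$$
Thus $\bar\nabla=\bar D$, $\nabla=D+\operatorname{ad}J$ and $H_1=\operatorname{ad}E\operatorname{ad}c_-$.

On $M=\mathbb K\otimes\mathfrak n$ we set
$$\partial=D+\operatorname{ad}J+\operatorname{ad}c_-,\qquad \beta v=[c_-,v],\qquad \lambda\varphi=[E,\varphi_{-1}],\qquad \bar\partial=\bar D+\operatorname{ad}E-\lambda,\tag{11}$$
where $\varphi_{-1}$ is the component of degree $-1$. Equation (10) and the identity $DE+[J,E]=0$ give
$$[\bar D+\operatorname{ad}E,\ D+\operatorname{ad}J+\operatorname{ad}c_-]=0.$$
The components of this identity on $M$ are the last two relations in (6). The first two are immediate, so (11) is a realization.

Put $\bar J=-(\bar D\gamma)\gamma^{-1}$. Conjugation by $\operatorname{Ad}\gamma$ turns $\bar D+\operatorname{ad}E$ into $\bar D+\operatorname{ad}\bar J+\operatorname{ad}c_+$. The quantities $\gamma$, $D^sJ$ and $\bar D^s\bar J$, $s\ge0$, are independent jet coordinates.

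**Theorem 2.** *Suppose that for every $k\ge0$ the map $\operatorname{ad}c_-:\mathfrak g_{-k}\to\mathfrak g_{-k-1}$ is surjective and the map $\operatorname{ad}c_+:\mathfrak g_{-k-1}\to\mathfrak g_{-k}$ is injective. Then (4) holds for all $k$, and*
$$X_m=(\operatorname{ad}E)^m(\operatorname{ad}c_-)^m\big|_{\mathfrak g_0},\qquad \operatorname{rank}X_m=\dim\mathfrak g_{-m}.$$
*The matrices $a_m$ and $H_{m+1}$ satisfy, on $\mathbb K\otimes\mathfrak g_{-m}$,*
$$(\bar D+a_m)(\operatorname{ad}E)^m=(\operatorname{ad}E)^m\bar D,\qquad H_{m+1}(\operatorname{ad}E)^m=(\operatorname{ad}E)^{m+1}\operatorname{ad}c_-.$$

**Proof.** By induction, surjectivity gives $Q_k=\mathbb K\otimes(\mathfrak g_{-1}\oplus\dots\oplus\mathfrak g_{-k})$, and injectivity gives $N_k=\mathbb K\otimes\bigoplus_{s>k}\mathfrak g_{-s}$. Theorem 1(a) and its proof apply with $W_k=\mathbb K\otimes\mathfrak g_{-k}$, $R=\operatorname{ad}c_-$, $L=\operatorname{ad}E$ and $\bar d=\bar D$. ∎

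We shall check minimality with the following lemma, which holds equally for $\bar D$.

**Lemma 1.** *Let $\xi^1,\dots,\xi^p$ and all their $D$-derivatives be algebraically independent over $\mathbb C$, and let $\mathbb K_0$ be the field they generate. Let $\Gamma_0,\dots,\Gamma_p$ be operators on a complex vector space $V$. Suppose that a finite-dimensional subspace $Z\subset\mathbb K_0\otimes V$ is invariant under $\mathcal D=D+\Gamma_0+\sum\xi^i\Gamma_i$. Then $Z=\mathbb K_0\otimes Z_0$, where $Z_0\subset V$ is invariant under every $\Gamma_i$.*

**Proof.** Let $\delta_{i,s}$ be the partial derivative with respect to $D^s\xi^i$. Then $[\delta_{i,s},\mathcal D]=\delta_{i,s-1}$ for $s\ge1$, and $[\delta_{i,0},\mathcal D]=\Gamma_i$. A basis of $Z$ involves finitely many variables, so $Z$ is $\delta_{i,s}$-invariant for large $s$. By descending induction it is invariant under all $\delta_{i,s}$ and under $\Gamma_1,\dots,\Gamma_p$.

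A reduced echelon basis of $Z$ is then annihilated by all $\delta_{i,s}$, so it is constant. Applying $\mathcal D$ to this basis gives invariance under $\Gamma_0$. ∎

## 3. Exponential systems with an arbitrary matrix

The linearization of (5) is $D\bar Dv=AUv$, where $U=\operatorname{diag}(e^{u^1},\dots,e^{u^n})$. Renumbering the unknowns permutes the rows and columns of $A$ simultaneously. Shifting them by constants multiplies the columns by nonzero numbers. We call matrices related in this way *equivalent*.

Let $\mathfrak h=\mathbb C^n$, let $\alpha_i$ be the $i$th coordinate, and let $h_j$ be the $j$th column of $A$. Thus $a_{ij}=\alpha_i(h_j)$, and we use this convention for Cartan matrices. Put $I=\{j:h_j\ne0\}$.

Suppose that the $h_j$, $j\in I$, are linearly independent. A graded Lie algebra $\mathfrak g$ with abelian $\mathfrak g_0=\mathfrak h$ is *attached to $A$* if it contains elements $e_j\in\mathfrak g_1$ and $f_j\in\mathfrak g_{-1}$, $j\in I$, with the following properties:

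- $[t,e_j]=\alpha_j(t)e_j$ and $[t,f_j]=-\alpha_j(t)f_j$ for $t\in\mathfrak h$, and $[e_i,f_j]=\delta_{ij}h_j$;
- the $f_j$ generate $\mathfrak n$;
- no nonzero element of $\mathfrak n$ commutes with all the $e_j$.

The contragredient algebra of [6, §§1.2–1.5], with a central summand added if necessary, has these properties. With $\gamma=\exp(-u)$, $c_+=\sum e_j$ and $c_-=\sum f_j$, system (10) becomes (5).

Now consider the block matrices
$$A=\begin{pmatrix}C&0&0\\-\Lambda&0&0\\B_1&B_2&0\end{pmatrix}.\tag{12}$$
The diagonal blocks are square and may be empty. The block $C$ is the Cartan matrix of a semisimple Lie algebra $\mathfrak s$, and $\Lambda$ has nonnegative integer entries. The block $B_1$ is arbitrary, and the columns of $B_2$ are linearly independent. Let $S$ and $T$ index the first and second blocks, so that $I=S\cup T$. For $j\in T$, let $V_j$ be the irreducible $\mathfrak s$-module whose highest weight takes the value $\Lambda_{ji}$ on $h_i$.

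An algebra attached to (12) can be written down explicitly. Since $C$ is invertible, $\mathfrak h$ is a Cartan subalgebra of the reductive algebra $\mathfrak r=\mathfrak s\oplus\bigcap_{i\in S}\operatorname{Ker}\alpha_i$. Regard $V_j$ as an $\mathfrak r$-module of highest weight $-\alpha_j$, with highest vector $f_j$. Let $e_j\in V_j^*$ be the lowest vector with $\langle e_j,f_j\rangle=1$. Put
$$\mathfrak g=\mathfrak r\oplus\bigoplus_{j\in T}(V_j\oplus V_j^*),\qquad [\eta,\varphi]=\langle\eta,\varphi\rangle h_j\quad(\eta\in V_j^*,\ \varphi\in V_j),\tag{13}$$
and let all other brackets between these modules vanish. The Jacobi identity holds because the pairings are invariant and the $h_j$, $j\in T$, are central. Grade $\mathfrak g$ by $\operatorname{ad}(1,\dots,1)$.

The first two properties of an attached algebra are clear. An element of $\mathfrak n$ commuting with the $e_i$, $i\in S$, is a combination of the $f_j$, $j\in T$. If it also commutes with the remaining $e_j$, it is zero. This proves the third property.

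Let $(e,h,f)$ be the principal $sl_2$-triple of $\mathfrak s$ with $f=\sum_{i\in S}f_i$ and $h$ in the Cartan subalgebra. Under this triple, $\mathfrak s$ is the sum of irreducible modules of dimensions $2m+1$, where $m$ runs over the exponents [9].

Call an $\mathfrak s$-module *principal* if it is irreducible under this triple. The principal modules are known ([3]; see also [8, 11.6]). Apart from the trivial module, exactly one simple ideal acts nontrivially, and the module is one of the following:

- any irreducible module of $A_1$;
- the standard module of $A_r$ or its dual;
- the standard module of $B_r$ or $C_r$;
- the 7-dimensional module of $G_2$.

Our proofs do not use this list.

**Theorem 3.** *System (5) with an arbitrary complex matrix $A$ is of Liouville type if and only if $A$ is equivalent to a matrix (12) for which every $V_j$ is principal. For such a matrix (12), in the algebra (13),*
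$$X_m=Y_m=(\operatorname{ad}c_+)^m\,e^{-\operatorname{ad}u}\,(\operatorname{ad}c_-)^m\big|_{\mathfrak h},\tag{14}$$
$$\operatorname{rank}X_m=\#\{\text{exponents of }\mathfrak s\text{ that are}\ge m\}+\#\{j\in T:\dim V_j\ge m\},\qquad m\ge1.\tag{15}$$
*In particular, a nonsingular $A$ gives a Liouville type system exactly when it is equivalent to the Cartan matrix of a semisimple Lie algebra.*

We need two lemmas.

**Lemma 2.** *Let $\mathfrak g$ be attached to $A$. In the realization (11), $\bigcap N_k=0$. If $Q=\bigcup Q_k$ is finite-dimensional, then $Q=M$.*

**Proof.** Intersect $\bigcap N_k$ with the span of $\mathfrak g_{-1},\dots,\mathfrak g_{-p}$, and apply $\operatorname{Ad}\gamma$. The resulting space is finite-dimensional and is defined over $\mathbb C(u_y,u_{yy},\dots)$. Since $\lambda$ vanishes on $\bigcap N_k$, this space is invariant under $\bar D+\operatorname{ad}u_y+\operatorname{ad}c_+$.

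By Lemma 1 it equals $\mathbb K\otimes Z_0$, where $Z_0\subset\mathfrak n$ is invariant under $\operatorname{ad}\mathfrak h$ and $\operatorname{ad}c_+$. As $[\mathfrak h,c_+]$ contains every $e_j$, the space $Z_0$ is graded and invariant under every $\operatorname{ad}e_j$. An element of top degree in $Z_0$ commutes with all the $e_j$. Hence $Z_0=0$, and $p$ was arbitrary.

The space $Q$ is defined over $\mathbb C(u_x,u_{xx},\dots)$ and is $\partial$-invariant. If it is finite-dimensional, Lemma 1 gives $Q=\mathbb K\otimes Z_0$. Here $Z_0$ contains $\mathfrak g_{-1}$ and is invariant under every $\operatorname{ad}f_j$. So $Z_0=\mathfrak n$. ∎

**Lemma 3.** *Let $V$ be a finite-dimensional irreducible $\mathfrak s$-module with highest vector $w$, and let $V'$ be the span of the vectors $f^iw$, $i\ge0$. If $V'\ne V$, there are $m\ge1$ and $t$ in the Cartan subalgebra of $\mathfrak s$ such that*
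$$(\operatorname{ad}f)^{m+1}t=0,\qquad f^mw\ne0,\qquad z:=\sum_{i=0}^m f^{m-i}\big((\operatorname{ad}f)^it\big)w\notin V'.$$

**Proof.** The space $V'$ is an $sl_2$-submodule; let $\ell$ be its highest weight. If $\mathfrak sw\subset V'$, the identity $\varphi f=f\varphi+[\varphi,f]$ gives $\mathfrak sV'\subset V'$ by induction, so $V'=V$.

Consequently some irreducible $sl_2$-summand of $\mathfrak s$ does not map $w$ into $V'$. Let $2m+1$ be its dimension and $t$ its zero-weight vector. Denote by $y_i$, $0\le i\le m$, the class of $((\operatorname{ad}f)^it)w$ in $V/V'$. Vectors of nonnegative weight in $\mathfrak s$ map $w$ into $\mathbb Cw$. So $y_0=0$, and not all $y_i$ vanish. Since $ew=0$,
$$ey_i=(m+i)(m-i+1)\,y_{i-1},\qquad 1\le i\le m.\tag{16}$$

Let $p\ge1$ be the least index with $y_p\ne0$. Then $y_p$ is a highest vector of weight $\mu=\ell-2p$. Let $y_i'$ be the projection of $y_i$ to the isotypic component of $V/V'$ of highest weight $\mu$. By (16), $e^{m-p}y'_m$ is a nonzero multiple of $y_p$. Hence $y'_m\ne0$ and $m-p\le\mu$. This gives $\ell\ge m+p$, so $f^mw\ne0$.

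On the vectors of weight $\mu-2s$ in this component, $fe$ acts by the scalar $s(\mu-s+1)$. It is positive for $1\le s\le\mu$. Together with (16), this shows that $fy'_{i-1}$ is a positive multiple of $y'_i$ for $p<i\le m$.

The terms of $z$ with $i<p$ vanish in $V/V'$. Each remaining term projects to a positive multiple of $y_m'$. Their sum is therefore nonzero. ∎

**Proof of Theorem 3.** *Sufficiency.* We check the hypotheses of Theorem 2 for (13). For $k=0$ they say that the $\alpha_j$, $j\in I$, are independent and that the $h_j$, $j\in I$, are independent.

Let $k\ge1$. The operator $\operatorname{ad}c_-$ acts as $f$ on each $V_j$, and as $\operatorname{ad}f$ on $\mathfrak n$ modulo $\bigoplus V_j$. Both actions are surjective from degree $-k$ to degree $-k-1$. For $V_j$ this holds because the module is principal, and for $\mathfrak s$ it is standard $sl_2$ theory.

The elements $e_j$, $j\in T$, commute with $\mathfrak g_{-k-1}$. So $c_+$ acts there as $\sum_{i\in S}e_i$, which is conjugate to $e$ under the maximal torus. This action is injective on the negative degrees of $\mathfrak s$, and on the degrees $\le-2$ of each principal $V_j$.

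Theorem 2 now gives (4), formula (14) for $X_m$, and $\operatorname{rank}X_m=\dim\mathfrak g_{-m}$, which is (15). The system is symmetric in $x$ and $y$, and (14) contains no derivatives. Hence $Y_m=X_m$.

*Necessity.* Suppose that (5) is of Liouville type.

**Step 1: the nonzero columns are independent.** If $\xi\in\mathbb C^n$ and $A\xi=0$, then $U^{-1}\xi\in\operatorname{Ker}X_1$. By (4), $\bar D(U^{-1}\xi)\in\operatorname{Ker}X_1$, that is, $\sum_j u^j_y\xi^jh_j=0$. Hence $\xi^jh_j=0$ for each $j$.

**Step 2: $A$ is equivalent to a matrix (12).** Scale the columns so that every nonzero diagonal entry equals 2, and take an algebra attached to $A$. By Lemma 2, $Q$ is a minimal realization. By Theorem 1 and the vanishing of $X_k$ for large $k$, it is finite-dimensional. Lemma 2 then gives $\dim\mathfrak n<\infty$.

For distinct $i,j\in I$, let $m\ge1$ be the least integer with $(\operatorname{ad}f_j)^mf_i=0$. The identity
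$$[e_j,(\operatorname{ad}f_j)^mf_i]=-m\Big(a_{ij}+\tfrac{m-1}{2}\,a_{jj}\Big)(\operatorname{ad}f_j)^{m-1}f_i$$
gives $a_{ij}=-(m-1)a_{jj}/2$.

Put $S=\{j:a_{jj}=2\}$ and $T=I\setminus S$. For $j\in T$ we get $a_{ij}=0$ for all $i\in I$. For $j\in S$, the number $a_{ij}$ is a nonpositive integer, and it vanishes exactly when $[f_i,f_j]=0$.

Thus $C=(a_{ij})_{i,j\in S}$ is a generalized Cartan matrix. The subalgebra generated by the $f_i$, $i\in S$, maps onto the negative part of its Kac–Moody algebra. That algebra is therefore finite-dimensional, so $C$ is of finite type [6, Proposition 4.9]. By Step 1 the columns of $B_2$ are independent.

**Step 3: a dimension bound.** From now on we use the algebra (13). Its realization is minimal by Lemma 2, so $M=Q_k\oplus N_k$ for all $k$. Put $\sigma_k=\dim(\mathfrak s_{-1}\oplus\dots\oplus\mathfrak s_{-k})$.

The space $N_k$ contains $\mathfrak s_{-s}$ for $s>k$. The operator $\bar\partial$ preserves each $\mathbb K\otimes V_j$, and $\lambda$ has rank one there. So $N_k\cap(\mathbb K\otimes V_j)$ has codimension at most $k$ in $\mathbb K\otimes V_j$. Therefore
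$$\dim Q_k=\operatorname{codim}N_k\le\sigma_k+\sum_{j\in T}\min(k,\dim V_j).\tag{17}$$

On the other hand, $Q_k\cap(\mathbb K\otimes V_j)$ contains $f_j,\partial f_j,\dots,\partial^{k-1}f_j$. The span of these vectors grows by one dimension with each $k$ until it becomes $\partial$-invariant. By Lemma 1 and the irreducibility of $V_j$, it is then all of $\mathbb K\otimes V_j$. Its dimension is thus $\min(k,\dim V_j)$.

Fix $j\in T$, write $V=V_j$ and $w=f_j$, and factor $\mathfrak h\oplus\mathfrak n$ by the ideal $\bigoplus_{i\ne j}V_i$. By (17), the image of $Q_k$ has dimension at most $\sigma_k+k$. It is spanned by the vectors $\partial^s[c_-,t]$ with $s<k$ and $t\in\mathfrak h$. These are polynomial in $u_x,u_{xx},\dots$, and setting these variables to zero cannot increase the rank. In the quotient, where $c_-=f+w$, we obtain
$$\dim_{\mathbb C}\ \sum_{s=1}^k(\operatorname{ad}c_-)^s\mathfrak h\ \le\ \sigma_k+k.\tag{18}$$

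**Step 4: $V$ is principal.** Suppose not. Take $m,t,z$ from Lemma 3, and put $k=m+1$.

Modulo $V$, the space in (18) is $\mathfrak s_{-1}\oplus\dots\oplus\mathfrak s_{-k}$, of dimension $\sigma_k$. Since $w\in[c_-,\mathfrak h]$, the space also contains the $k$ independent vectors $w,fw,\dots,f^mw$ of $V'$. Finally, induction on $s$ gives
$$(\operatorname{ad}c_-)^st=(\operatorname{ad}f)^st-\sum_{i=0}^{s-1}f^{s-1-i}\big((\operatorname{ad}f)^it\big)w.$$
So it contains $(\operatorname{ad}c_-)^{m+1}t=-z$, which lies in $V$ but not in $V'$. Its dimension is at least $\sigma_k+k+1$, contradicting (18). ∎

**Examples.** For the matrix $G_2$ of [5], formula (14) gives
$$X_2v=e^{u^1+u^2}(v^2-v^1)(3h_2-h_1),$$
in agreement with that paper.

For a complex number $\kappa$, the system
$$u^1_{xy}=2e^{u^1},\qquad u^2_{xy}=-\kappa e^{u^1},\qquad u^3_{xy}=e^{u^2}$$
is of Liouville type exactly when $\kappa$ is a nonnegative integer. Its first vanishing invariant is then $X_{\kappa+2}$. So the length of the chain is unbounded already for $n=3$.

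The system
$$u^1_{xy}=2e^{u^1},\qquad u^2_{xy}=2e^{u^2},\qquad u^3_{xy}=-e^{u^1}-e^{u^2},\qquad u^4_{xy}=e^{u^3}$$
has the form (12), but its module $\mathbb C^2\otimes\mathbb C^2$ is not principal. Directly from (3),
$$X_2v=e^{u^3}\big(e^{u^1}(v^3-v^1)+e^{u^2}(v^3-v^2)\big)h_3.$$
The kernel of $X_2$ is not $\bar D$-invariant, so $a_2$ does not exist.

For a Cartan matrix, (15) is Sokolov's rule. In general the rank also drops after each index $m=\dim V_j$.

## 4. Non-Abelian Toda systems

Let $\mathfrak g$ now be a finite-dimensional semisimple algebra with an arbitrary $\mathbb Z$-grading, and let $(\cdot,\cdot)$ be its Killing form. We call $c_+$ and $c_-$ *opposite* if $\theta c_-\in\operatorname{Ad}(G_0)c_+$ for the conjugation $\theta$ of some compact real form with $\theta\mathfrak g_k=\mathfrak g_{-k}$.

The hypotheses of Theorem 2 need not hold here, and the spaces $Q_k$ need not be graded.

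**Theorem 4.** *If $c_+$ and $c_-$ are opposite, then (10) is of Liouville type, and its generalized invariants are given by Theorem 1(a). This applies whenever $(c_+,[c_+,c_-],c_-)$ is an $sl_2$-triple. If the grading is that of $\frac12\operatorname{ad}[c_+,c_-]$, then*
$$X_m=(\operatorname{ad}E)^m(\operatorname{ad}c_-)^m\big|_{\mathfrak g_0},$$
*and $\operatorname{rank}X_m-\operatorname{rank}X_{m+1}$ is the multiplicity of the $(2m+1)$-dimensional irreducible $sl_2$-module in $\mathfrak g$.*

**Proof.** After a left translation of $\gamma$ we may assume that $\theta c_-=c_+$. Let $P_k$ be the $\mathbb K$-span of the vectors $(\bar D+\operatorname{ad}E)^s[E,t]$ with $s<k$ and $t\in\mathfrak g_0$. For $\varphi\in M$ and $\psi$ of positive degree,
$$(t,\lambda\varphi)=-([E,t],\varphi),\qquad \bar D(\psi,\varphi)=\big((\bar D+\operatorname{ad}E)\psi,\varphi\big)+(\psi,\bar\partial\varphi).$$
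Hence $N_k$ is the annihilator of $P_k$ in $M$. To get $M=Q_k\oplus N_k$, it suffices to show that the pairing between $P_k$ and $Q_k$ is perfect.

The spaces $Q_k$ and $\operatorname{Ad}(\gamma)P_k$ are spanned, respectively, by
$$\varphi_{s,t}=(D+\operatorname{ad}J+\operatorname{ad}c_-)^s[c_-,t],\qquad \psi_{s,t}=(\bar D+\operatorname{ad}\bar J+\operatorname{ad}c_+)^s[c_+,\theta t],$$
where $s<k$ and $t$ runs over a basis of $\mathfrak g_0$. If $\bar D^i\bar J=\theta(D^iJ)$ for all $i$, then $\psi_{s,t}=\theta\varphi_{s,t}$. The generic ranks of the two families therefore agree, so $\dim P_k=\dim Q_k$.

Choose a jet of $J$ at which the $\varphi_{s,t}$ have their generic rank. Take the jet of $\bar J$ as above, and put $\gamma=1$. At this point the pairing matrix is minus the Gram matrix of the $\varphi_{s,t}$ for the positive definite Hermitian form $-(\theta\varphi,\varphi')$. Its rank is $\dim Q_k$. The entries are holomorphic on a connected jet space, so the rank over $\mathbb K$ is at least $\dim Q_k$. Thus the pairing is perfect.

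By Theorem 1(a), conditions (4) hold for all $k$. Since $\dim M<\infty$, the $X_k$ eventually vanish.

System (10) is equivalent to $D\bar J=[c_+,\operatorname{Ad}(\gamma)c_-]$. This is (10) with $x,y$ interchanged, $\gamma$ inverted, $c_\pm$ interchanged and the grading reversed. The hypothesis is preserved, so the same proof applies to the $Y_k$.

Now let $(c_+,h,c_-)$ be an $sl_2$-triple, and let $\rho\in\mathfrak g_0$ be the grading element. The element $\rho-h/2$ commutes with the triple, and its adjoint action is diagonalizable with eigenvalues in $\frac12\mathbb Z$. Therefore $ih$, $c_+-c_-$, $i(c_++c_-)$ and $i(\rho-h/2)$ span the Lie algebra of a compact subgroup of the adjoint group.

This subgroup lies in a maximal compact subgroup. The corresponding conjugation satisfies $\theta\rho=-\rho$ and
$$\theta c_-=-c_+=\operatorname{Ad}(\exp\pi i\rho)c_+.$$
So $c_+$ and $c_-$ are opposite.

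If $\rho=h/2$, the hypotheses of Theorem 2 hold by $sl_2$ theory, and $\dim\mathfrak g_{-m}-\dim\mathfrak g_{-m-1}$ is the stated multiplicity. ∎

The hypothesis of Theorem 4 cannot be dropped. Take $\mathfrak g=sl_{p+q}$ with its two-block grading and nonzero $c_\pm$ of ranks $r_\pm$. The $\mathfrak g_0$-modules $\mathfrak g_{\pm1}$ are irreducible, so the realization is minimal by Lemma 1. Theorem 1(b) then requires $\dim Q_1=\dim P_1$, that is,
$$r_-(p+q-r_-)=r_+(p+q-r_+).$$
This forces $r_+=r_-$. Conversely, matrices of equal rank are opposite. So these systems are of Liouville type exactly when $r_+=r_-$. For non-opposite pairs in other gradings we give no list, but Theorem 1 reduces the question to finitely many rank computations.

The positivity argument also applies to (5) when $A$ is a nonsingular symmetrizable generalized Cartan matrix. Its Kac–Moody algebra has a nondegenerate invariant form, and the associated Hermitian form is positive definite on $\mathfrak n$ [6, Theorems 2.2 and 11.7]. Hence all $X_m$ exist and are independent of choices. By Theorem 3 they terminate only in finite type.
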